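\documentclass{amsproc}

\usepackage[arrow, matrix]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Ass}{\textnormal{Ass}}
\newcommand{\Alg}{\textnormal{Alg}}
\newcommand{\Fun}{\textnormal{Fun}}
\newcommand{\Map}{\textnormal{Map}}
\newcommand{\Conf}{\textnormal{Conf}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title{Discrete higher braid groups and their operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
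For each $k\geq 2$ we construct a sequence of finitely presented groups,
lying between the braid groups and the symmetric groups,
which has its own $2$-monad and its own notion of operad, and for which:
\begin{enumerate}
\item contractible operads characterise $k$-fold loop spaces.
\item the plus construction of the stable group is a component of $\Omega^kS^k$.
\item monoidal pseudo algebras, formed homotopy coherently among weak $n$-categories,
are the $(k+1)$-tuply monoidal weak $n$-categories, for every $n$.
\end{enumerate}
These results follow from a Kan--Thurston theorem for operads:
every reduced operad of spaces is the plus construction of an operad of groupoids.
\end{abstract}
\maketitle

\section{Introduction}

Three sequences of groups are in common use in operad theory:
the trivial groups, the braid groups and the symmetric groups.
They belong to $k$-fold loop spaces for $k=1$, $2$ and $\infty$ respectively,
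and they do so in three ways.
An operad of contractible spaces on which the groups act freely
characterises $k$-fold loop spaces \cite{May72} \cite{Fie92}.
The groups define a kind of monoidal category,
whose nerve group completes to a $k$-fold loop space.
For the free such category on one object,
this group completion is $\Omega^kS^k$ \cite{BP72} \cite{Seg73}.

Weber \cite{Web05} placed the three resulting notions of operad in one framework.
Each sequence gives a $2$-monad $T$ on $\CAT$,
written $\ca M$, $\ca B$ and $\ca S$ respectively,
and $T$-operads make sense in any \emph{monoidal pseudo $T$-algebra},
meaning a pseudo monoid among normal pseudo $T$-algebras.
He also showed that any $T$ which preserves pullbacks
can be combined with the higher operads of \cite{Bat98}.
His motivation was the $k$-tuply monoidal weak $n$-categories
of Baez and Dolan \cite{BD98},
and their connection with higher braids and the homotopy groups of spheres.
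For $2<k<\infty$ the symmetry of these structures
lies between those described by $\ca B$ and by $\ca S$.
So one would like a sequence of groups, and a $2$-monad, for each $k$.

There are two familiar reasons to expect that none exists.
The first is that iterating pseudo monoids in $\CAT$ produces
nothing between braided and symmetric monoidal categories
\cite{JS93} \cite[3.6]{Web05}.
The second is that the orbit spaces of a contractible operad with free actions
are aspherical, whereas the configuration spaces $\Conf_r(\R^k)$
are not when $2<k<\infty$ and $r\geq 2$.
Batanin raises the question at the start of \cite{Bat10},
and answers it negatively on the second ground.
The existing theories therefore do without groups.
Iterated monoidal categories have non-invertible interchange maps \cite{BFSV03}.
The higher braided operads of \cite{Bat10} and \cite{BW22} carry actions of
categories of quasibijections, which are invertible only up to homotopy.
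In \cite{Lur17} the little cubes operad $E_k$ is taken as given.

The second argument assumes that the orbit spaces must have the homotopy type
of configuration spaces. Loop spaces only detect their homology,
and we shall see that without this assumption the answer is positive.
We construct groups $G^k_r$, for $k\geq 2$ and $r\geq 0$,
where $G^2_r$ is the braid group and $G^k_r\subseteq G^{k+1}_r$.
They give pullback preserving $2$-monads
\[ \ca M \rightarrow \ca B=\ca B_2 \rightarrow \ca B_3 \rightarrow \ca B_4
\rightarrow \cdots \rightarrow \ca S \]
and have the following properties.
\begin{enumerate}
\item The group $G^k_r$ has a finite classifying space,
of which $\Conf_r(\R^k)/\Sigma_r$ is a plus construction (\ref{thm:groups}).
\item The theorem of Barratt, Priddy and Quillen holds for all $k$:
one has $(BG^k_\infty)^+\simeq\Omega^k_0S^k$ (\ref{cor:bpq}).
\item The grouplike algebras of any contractible $\ca B_k$-operad with free actions
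are exactly the $k$-fold loop spaces (\ref{thm:loop}),
and every $k$-fold loop space is the nerve of a $\ca B_k$-algebra (\ref{cor:cat}).
\item In any symmetric monoidal $\infty$-category,
monoids among homotopy coherent $\ca B_k$-algebras are exactly $E_{k+1}$-algebras
(\ref{thm:mon}). No group completion or plus construction is involved here.
\end{enumerate}
The groups depend on choices, and new generators are adjoined in each arity.
We do not claim that $\ca B_k$ has a finite presentation as a $2$-monad.

The result behind all this is (\ref{thm:main}).
It says that a map from an aspherical reduced operad to any reduced operad $O$
with free actions factors through an aspherical operad whose map to $O$ is acyclic.
For a single space this is the theorem of Kan and Thurston \cite{KT76},
with finiteness due to \cite{BDH80} and \cite{Mau81}.
One cannot just apply their construction in each arity.
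Indeed no such construction is compatible with products and units,
since a connected monoid has abelian fundamental group.
We proceed instead by induction on the arity,
using the matching objects of Fresse \cite{Fre17}.
The difficulty is that the space of composites of the operations already chosen
must itself be aspherical.
We filter it, by the shape of the root of a composite, as an iterated graph of spaces.
The edge groups inject because substitution can be undone by deleting inputs.
A precedent for detecting loop spaces through the homology of
aspherical spaces is Tillmann's surface operad \cite{Til00},
which concerns $k=\infty$.

In section (\ref{sec:groups}) we recall how groups give rise to $2$-monads and operads.
Section (\ref{sec:spaces}) contains the form of the Kan--Thurston theorem that we need,
and section (\ref{sec:operads}) proves the theorem for operads.
In section (\ref{sec:algebras}) we compare the algebras of homology equivalent operads.
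The groups $G^k_r$ are constructed, and the results above deduced,
in section (\ref{sec:braids}).

\section{Group operads and their $2$-monads}\label{sec:groups}

By a \emph{space} we mean a simplicial set, and $B$ denotes the nerve.
Operads are symmetric and have one colour unless we say otherwise.
An operad $P$ is \emph{reduced} when $P(0)$ and $P(1)$ are terminal,
and \emph{$\Sigma$-free} when $\Sigma_r$ acts freely on $P(r)$ for all $r$.
We write $\Ass$ for the reduced operad of linear orders.
The following is a form of the group operads of \cite{Zha11},
called action operads in \cite{CG13}.

\begin{definition}
A \emph{group operad} is a reduced operad $\ca G$ of groupoids
whose operad of objects is $\Ass$.
It is \emph{connected} when every $\ca G(r)$ is connected.
\end{definition}

The quotient $\ca G(r)/\Sigma_r$ has one object, so it is a group $G_r$,
and it comes with a homomorphism $G_r\rightarrow\Sigma_r$.
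This is surjective when $\ca G$ is connected,
and its kernel is called the \emph{pure} subgroup.
The $2$-monad on $\CAT$ associated to $\ca G$ is
\[ T_{\ca G}(X)=\coprod_{r\geq 0}(\ca G(r)\times X^r)/\Sigma_r. \]
Its objects are the finite sequences of objects of $X$,
and its set of arrows is $\coprod_r G_r\times X_1^r$,
where $X_1$ is the set of arrows of $X$.
From this description $T_{\ca G}$ preserves pullbacks,
and also functors which are bijective on objects.
The trivial, braid and symmetric groups give $\ca M$, $\ca B$ and $\ca S$,
and there are always morphisms $\ca M\rightarrow T_{\ca G}\rightarrow\ca S$.

Through the second morphism, spaces under cartesian product
form a monoidal pseudo $T_{\ca G}$-algebra.
A $T_{\ca G}$-operad $p$ of spaces, in the sense of \cite[5.1]{Web05},
is then a non-symmetric operad with an action of $G_r$ on each $p_r$,
for which substitution is equivariant.
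For a $p$-algebra $X$ the maps $p_r\times X^r\rightarrow X$ are $G_r$-invariant,
where $G_r$ acts on $X^r$ through $\Sigma_r$.
Let $\ca G$ be connected.
Pure elements are closed under substitution,
so the quotients of the $p_r$ by the pure subgroups form
a symmetric operad $\overline p$, which has the same algebras as $p$.
The next lemma is Fiedorowicz's argument for braids \cite{Fie92}.

\begin{lemma}\label{lem:contractible}
Let $\ca G$ be a connected group operad.
There is a $T_{\ca G}$-operad $p$ in which each $p_r$ is contractible
with free $G_r$-action.
For any such $p$, the operad $\overline p$ is $\Sigma$-free
and weakly equivalent to $B\ca G$.
\end{lemma}
\begin{proof}
Let $e_r$ be the nerve of the slice of the one-object category $G_r$ over its object.
It is contractible, and $G_r$ acts freely on it by composition.
The multiplication $T_{\ca G}^2(1)\rightarrow T_{\ca G}(1)$ induces functors on slices,
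and these make $e$ a $T_{\ca G}$-operad.
The same slice is that of $\ca G(r)$ over the standard order,
and taking domains identifies $\overline e$ with $B\ca G$.
For any $p$ as in the statement,
the projections $p\leftarrow p\times e\rightarrow e$
are weak equivalences between spaces with free actions.
So they remain weak equivalences after dividing by the pure subgroups,
and the remaining actions of $\Sigma_r$ are free.
\end{proof}

\section{Aspherical spaces}\label{sec:spaces}

A space is \emph{finite} when it has finitely many non-degenerate simplices,
\emph{acyclic} when it has the integral homology of a point,
and \emph{aspherical} when $\pi_n$ vanishes for $n\geq 2$ at every base point.
An aspherical space may be disconnected or empty.
A map is \emph{faithful} when it is injective on $\pi_1$ at every base point.
If $gf$ is faithful then so is $f$.
We use constantly the basic theorem on graphs of spaces \cite[1B.11]{Hat02}.

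\begin{lemma}\label{lem:glue}
If $X_1\leftarrow X_0\rightarrow X_2$ are faithful maps of aspherical spaces,
then their homotopy pushout is aspherical,
and the maps into it from $X_1$ and $X_2$ are faithful.
\end{lemma}

A map is \emph{acyclic} when it induces isomorphisms on homology
for all local coefficients on its codomain.
On each component such a map is a plus construction
with respect to a perfect normal subgroup \cite{HH79}.
We need a stronger notion which survives strict pullback.

\begin{definition}
A map $X\rightarrow Y$ is \emph{universally acyclic}
when $\Delta^n\times_YX$ is acyclic for every simplex $\Delta^n\rightarrow Y$.
\end{definition}

\begin{lemma}\label{lem:univ}
Universally acyclic maps are acyclic,
and are closed under pullback and composition.
\end{lemma}
\begin{proof}
Closure under pullback is clear.
Let $X\rightarrow Y$ be universally acyclic, and fix local coefficients on $Y$.
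Consider those $Y'\rightarrow Y$ for which $Y'\times_YX\rightarrow Y'$
is an isomorphism on homology with these coefficients.
They include the simplices.
Since pulling back preserves colimits and inclusions,
they are closed under sums, pushouts along inclusions, and sequential unions.
By induction on dimension they include everything, so $X\rightarrow Y$ is acyclic.
If $Y\rightarrow Z$ is also universally acyclic,
then $\Delta^n\times_ZX\rightarrow\Delta^n\times_ZY$
is a homology isomorphism with acyclic codomain.
\end{proof}

\begin{lemma}\label{lem:poset}
For any space $Y$ there is a poset $J$, whose principal down-sets are finite,
and a universally acyclic map $BJ\rightarrow Y$.
One may take $J$ finite when $Y$ is.
\end{lemma}
\begin{proof}
A map of finite spaces is \emph{simple} when its realisation has contractible point inverses.
Simple maps are weak equivalences and are stable under pullback \cite[\S2.1]{WJR13},
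so they are universally acyclic.
By \cite[\S2.5]{WJR13} there is a functor $I$ from finite spaces
to finite non-singular spaces, which preserves inclusions,
and a natural simple map $I(Y)\rightarrow Y$.
Let $J(Y)$ be the poset of non-degenerate simplices of $I(Y)$.
The last vertex map $BJ(Y)\rightarrow I(Y)$ is simple \cite[\S2.2]{WJR13}.
This deals with finite $Y$.
In general take the directed union of the $J(Y')$ over the finite subspaces $Y'$ of $Y$.
\end{proof}

The next two results adapt the arguments of \cite{BDH80} and \cite{Mau81}.
We give the proofs because we need universal acyclicity.
Fix a finite acyclic aspherical space $H$
and a faithful inclusion of $S^1=\Delta^1/\partial\Delta^1$ into it.
The presentation complex of Higman's group provides one \cite{DV73}.

\begin{lemma}\label{lem:double}
Let $C\subseteq U$ be a faithful inclusion of aspherical spaces, with $U$ acyclic.
Then the double $W=U\cup_CU$ has a faithful inclusion
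into an acyclic aspherical space, which is finite when $U$ is.
\end{lemma}
\begin{proof}
Put $V_1=U\cup_C(C\times S^1)$ and
\[ V=U\cup_C(C\times H)=V_1\cup_{C\times S^1}(C\times H). \]
By two applications of (\ref{lem:glue}),
these are aspherical and $V_1\subseteq V$ is faithful.
Since $C\rightarrow C\times H$ is a homology isomorphism, $V$ is acyclic.

Collapsing $U$ gives a map $V_1\rightarrow S^1$.
The associated infinite cyclic cover is the product of $C$ with a line,
with a copy of $U$ attached at each integer.
Its part $W'$ over $[0,1]$ maps to $W$ by a weak equivalence.
The cover is built from $W'$ by attachments to which (\ref{lem:glue}) applies,
so $W'\rightarrow V_1\rightarrow V$ is faithful.
Now take the double mapping cylinder of $W\leftarrow W'\rightarrow V$.
\end{proof}

\begin{proposition}\label{prop:kt}
For any space $Y$ there are an aspherical space $KY$,
a universally acyclic map $KY\rightarrow Y$,
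and a faithful map from $KY$ to an acyclic aspherical space $U$.
One may take $KY$ and $U$ finite when $Y$ is.
\end{proposition}
\begin{proof}
By (\ref{lem:univ}) and (\ref{lem:poset}) we may assume $Y=BJ$.
Extend the order of $J$ to a well ordering.
For the initial segments $\alpha$ of this well ordering we construct
a chain of faithful inclusions of acyclic aspherical spaces $U_\alpha$,
and acyclic subspaces $F_j\subseteq U_\alpha$ for $j\in\alpha$.
Writing $F(J')=\bigcup_{j\in J'}F_j$, we require that:
\begin{enumerate}
\item for each down-set $J'\subseteq\alpha$ of the poset $J$,
the space $F(J')$ is aspherical and its inclusion in $U_\alpha$ is faithful.
\item for each simplex $t$ of $F(\alpha)$ there is $j(t)\in\alpha$
such that $t\in F_j$ if and only if $j\geq j(t)$ in $J$.
\end{enumerate}
Start with a point, and take unions at limit stages.
Let $j$ be the element following $\alpha$, and put $C=F(\{i:i<j\})$.
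Form $W=U_\alpha\cup_CU_\alpha$, identify $U_\alpha$ with the first copy,
and let $F_j$ be the second. Condition (2) then still holds.
If a down-set $J'\subseteq\alpha\cup\{j\}$ contains $j$, put $J''=J'\setminus\{j\}$.
Then
\[ F(J')=F(J'')\cup_CF_j, \qquad W=U_\alpha\cup_{F(J'')}F(J'). \]
Applying (\ref{lem:glue}) to these pushouts in turn,
$F(J')$ is aspherical, and $F(J')$ and $U_\alpha$ are faithfully included in $W$.
So (1) holds when $U_{\alpha\cup\{j\}}\supseteq W$ is given by (\ref{lem:double}).

Put $U=U_J$.
Let $KY\subseteq BJ\times F(J)$ consist of the simplices
$(j_0\leq\dots\leq j_n,t)$ with $t\in F_{j_0}$.
It is the diagonal of a bisimplicial set whose part over a simplex $t$
is the contractible space $B\{j:j\geq j(t)\}$.
So $KY\rightarrow F(J)$ is a weak equivalence.
Hence $KY$ is aspherical and maps faithfully to $U$.
In the same way, the pullback of $KY\rightarrow BJ$ along a simplex
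$j_0\leq\dots\leq j_n$ is weakly equivalent to the acyclic space $F_{j_n}$.
Each step preserves finiteness.
\end{proof}

\begin{corollary}\label{cor:kt}
Let a finite group $\Gamma$ act freely on $Y$,
and let $L\rightarrow Y$ be an equivariant map with $L$ aspherical.
Then this map factors equivariantly as
\[ L\subseteq Z\rightarrow Y \]
where $Z$ is aspherical, the inclusion is faithful,
and $Z\rightarrow Y$ is universally acyclic.
One may take $Z$ finite when $L$ and $Y$ are.
\end{corollary}
\begin{proof}
A factorisation of $L/\Gamma\rightarrow Y/\Gamma$ pulls back
along the covering $Y\rightarrow Y/\Gamma$ to one of $L\rightarrow Y$.
So let $\Gamma$ be trivial.
Put $X=K(L\times_YKY)$, and let $X\rightarrow U$ be
the faithful map given by (\ref{prop:kt}).
Let $Z$ be the double mapping cylinder of
\[ L\times U\leftarrow X\rightarrow KY\times U. \]
These are faithful maps over $Y$.
So $Z$ is aspherical, and a vertex of $U$ gives a faithful inclusion of $L$.

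Use a subscript $y$ for pullback along a simplex $y$ of $Y$.
The map $X\rightarrow L$ is universally acyclic by (\ref{lem:univ}),
so $X_y\rightarrow L_y\times U$ is a homology isomorphism.
Hence so is $(KY)_y\times U\rightarrow Z_y$, and $Z_y$ is acyclic.
\end{proof}

\section{Aspherical operads}\label{sec:operads}

We say that an operad, or a map of operads, has one of the properties
of the previous section when it has that property in every arity.

It is convenient to index operads by finite sets.
For a non-empty $S\subseteq I$, let $I/S$ be obtained from $I$ by collapsing $S$ to one element,
and write $\circ_S:P(I/S)\times P(S)\rightarrow P(I)$ for substitution.
For a partition $\pi$ of $I$ into non-empty blocks,
write $x(y_S)_{S\in\pi}$ for the substitution of
the $y_S\in P(S)$ into $x\in P(\pi)$.

In a reduced operad, inserting the nullary operation gives \emph{restriction maps}
$x\mapsto x|_J$ from $P(I)$ to $P(J)$, for non-empty $J\subseteq I$.
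They are transitive, they are natural in bijections, and they satisfy $x|_I=x$ and
\begin{equation}\label{eq:restrict}
(x\circ_Sy)|_J=
\begin{cases}
x|_{J/(J\cap S)}\circ_{J\cap S}y|_{J\cap S} & \textnormal{if } J\cap S\neq\emptyset,\\
x|_J & \textnormal{otherwise.}
\end{cases}
\end{equation}
Conversely, a reduced operad amounts to its part in positive arities
together with such restriction maps \cite[\S2.2]{Fre17}.

\begin{lemma}\label{lem:retract}
In a reduced operad, each substitution map
$P(\pi)\times\prod_{S\in\pi}P(S)\rightarrow P(I)$ has a retraction.
In particular so does each $\circ_S$.
\end{lemma}
\begin{proof}
Restrict to a set of representatives for the blocks, and to each block.
\end{proof}

Given a map of reduced operads $Q\rightarrow O$, put
\[ MQ(I)=\lim_{\emptyset\neq J\subsetneq I}Q(J), \qquad
Y_Q(I)=MQ(I)\times_{MO(I)}O(I). \]
These are strict limits, and there is a canonical map $Q(I)\rightarrow Y_Q(I)$.

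\begin{lemma}\label{lem:attach}
Let $r\geq 2$, and let $Q(r)\subseteq Z\rightarrow Y_Q(r)$ be a
$\Sigma_r$-equivariant factorisation of the canonical map.
Then $Q\rightarrow O$ factors through a reduced operad $Q'$ such that:
\begin{enumerate}
\item $Q'(s)=Q(s)$ for $s<r$, and $Q'(r)=Z$ with its given map to $Y_Q(r)$.
\item in each simplicial degree, the positive part of $Q'$ is the coproduct of that of $Q$
with the free operad on the $\Sigma_r$-set $Z\setminus Q(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in positive arities.
Let $Q'$ be the pushout of $Q$ along the map of free operads induced by $Q(r)\subseteq Z$.
Then (2) holds, $Q'$ has the stated values, and it maps to $O$.

The spaces $Q^\sharp(I)=\prod_{\emptyset\neq J\subseteq I}Q'(J)$ form an operad,
with substitution given by the right hand side of (\ref{eq:restrict}).
The restriction maps of $Q$, and the map $Z\rightarrow Z\times MQ(r)$,
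agree on $Q(r)$, and so they define an operad map $Q'\rightarrow Q^\sharp$.
Its components satisfy (\ref{eq:restrict}).
Transitivity, the equation $x|_I=x$, and compatibility with the map to $O$
hold on $Q$ and on $Z$, and they pass to composites by (\ref{eq:restrict}).
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\rightarrow O$ be a map of reduced operads of spaces,
where $A$ is aspherical and $O$ is $\Sigma$-free.
Then it factors through a reduced operad $P$ as
\[ A\subseteq P\rightarrow O \]
where $P$ is aspherical, the inclusion is faithful,
and $P\rightarrow O$ is universally acyclic.
One may take $P$ finite when $A$ and $O$ are.
\end{theorem}
\begin{proof}
We construct $A=P_1\subseteq P_2\subseteq\cdots$ over $O$,
obtaining $P_r$ from $P_{r-1}$ by applying (\ref{lem:attach}) in arity $r$,
and we let $P$ be the union.
For a set $I$ with $r\geq 2$ elements write
\[ N(I)=P_{r-1}(I), \qquad P(I)=P_r(I), \qquad Y(I)=Y_{P_{r-1}}(I), \]
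and write $E(I)$ for the set of simplices of $P(I)$ which are not in $N(I)$.

\emph{Normal forms.}
In each simplicial degree, the positive part of $P_r$
is the coproduct of that of $A$ with a free operad.
So a simplex of $P_r(I)$ is uniquely a rooted tree with leaves $I$,
in which each vertex has at least two inputs and is labelled by a simplex of $A$ or of $E$,
and in which no two $A$-vertices are adjacent.
The simplices of $N(I)$ are all such trees except those consisting of a single $E$-vertex.

Call a simplex \emph{prime} when it is the unit or its root is an $E$-vertex.
Every simplex is uniquely of the form $a(y_S)_{S\in\pi}$
with $a\in A(\pi)$ and each $y_S$ prime.
We call the members of $\pi$ its \emph{blocks}.

By a \emph{complex} on $I$, where $|I|\geq 2$, we mean a set $\ca D$
of non-empty proper subsets of $I$,
which contains the singletons and is closed under taking non-empty subsets.
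Let $D_{\ca D}(I)\subseteq N(I)$ consist of the simplices whose blocks all lie in $\ca D$.
This is a subspace, since it is the union of the images of the spaces
$A(\pi)\times\prod_{S\in\pi}P(S)$ for $\pi\subseteq\ca D$.
The smallest complex gives $A(I)$.
The largest gives the space $D(I)$ of all simplices which are not prime.

\emph{The induction.}
We shall arrange that for all $J$ with $|J|\geq 2$:
\begin{enumerate}
\item[(a)] for each complex $\ca D$ on $J$, the spaces
$D_{\ca D}(J)\subseteq N(J)\subseteq P(J)$ are aspherical,
and these inclusions are faithful.
\item[(b)] the map $P(J)\rightarrow Y(J)$ is universally acyclic.
\end{enumerate}
Suppose that $P_{r-1}$ has been constructed, with (a) and (b) holding for $|J|<r$,
and let $|I|=r$.
We shall show that $N(I)$ and each $D_{\ca D}(I)$ are aspherical,
and that $D_{\ca D}(I)\subseteq N(I)$ is faithful.

\emph{Roots in $A$.}
Let $\ca D$ and $\ca D'=\ca D\sqcup\{S\}$ be complexes on $I$, so that $2\leq|S|<r$.
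Let $\ca D_S$ be the complex on $I/S$ which consists of
the singleton on the collapsed element and the members of $\ca D$ disjoint from $S$.
Substitution gives a square
\[ \xymatrix{
{D_{\ca D_S}(I/S)\times D(S)} \ar[r]^-{\circ_S} \ar[d] & {D_{\ca D}(I)} \ar[d] \\
{D_{\ca D_S}(I/S)\times P(S)} \ar[r]_-{\circ_S} & {D_{\ca D'}(I)}} \]
The top map is defined because the blocks of a simplex of $D(S)$
are proper subsets of $S$, and so lie in $\ca D$.
The simplices of $D_{\ca D'}(I)$ outside $D_{\ca D}(I)$ are those having $S$ as a block.
By the normal form, they correspond bijectively under $\circ_S$
to the pairs $(x,y)$ with $y$ prime.
So the square is a pushout along an inclusion.

By (a), the spaces on the left are aspherical and the left map is faithful.
Follow the top map by the inclusion in $N(I)=P_{r-1}(I)$,
and then by the retraction of (\ref{lem:retract}).
The result is the inclusion
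\[ D_{\ca D_S}(I/S)\times D(S)\subseteq P(I/S)\times P(S), \]
which is faithful by (a). So the top map is faithful.
By (\ref{lem:glue}), if $D_{\ca D}(I)$ is aspherical then so is $D_{\ca D'}(I)$,
and the inclusion between them is faithful.

Every complex occurs in a chain from the smallest complex to the largest,
in which one subset is added at a time.
Since $A(I)$ is aspherical, every $D_{\ca D}(I)$ is therefore aspherical
and faithfully included in $D(I)$.

\emph{Roots in $E$.}
For $1\leq m<r$, let $R_m\subseteq N(I)$ consist of $D(I)$
and the prime simplices whose root has at most $m$ inputs.
Thus $R_1=D(I)$ and $R_{r-1}=N(I)$.
Let $2\leq m<r$, and let $\pi$ range over the partitions of $I$ into $m$ blocks.
The root of a simplex of $N(\pi)$ is either an $A$-vertex,
or an $E$-vertex with fewer than $m$ inputs.
So substitution gives a square
\[ \xymatrix{
{\coprod_\pi N(\pi)\times\prod_{S\in\pi}P(S)} \ar[r] \ar[d] & {R_{m-1}} \ar[d] \\
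{\coprod_\pi P(\pi)\times\prod_{S\in\pi}P(S)} \ar[r] & {R_m}} \]
Each simplex of $R_m$ outside $R_{m-1}$ is uniquely of the form
$e(y_S)_{S\in\pi}$ with $e\in E(\pi)$ and $y_S\in P(S)$.
So inductively $R_m$ is a subspace, and the square is a pushout along an inclusion.

By (a), the left map is a faithful map of aspherical spaces.
On each summand the left map factors through the top map, by (\ref{lem:retract}),
so the top map is also faithful.
By (\ref{lem:glue}) and induction on $m$, the space $N(I)$ is aspherical
and $D(I)\subseteq N(I)$ is faithful.

\emph{The new operations.}
The group $\Sigma_r$ acts freely on $Y(r)$, because $Y(r)$ maps to $O(r)$.
Apply (\ref{cor:kt}) to $N(r)\rightarrow Y(r)$,
and use the resulting factorisation in (\ref{lem:attach}) to define $P_r$.
Then (a) and (b) hold in arity $r$, which completes the induction.
By (a), $P$ is aspherical and $A\subseteq P$ is faithful.

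\emph{Acyclicity.}
For a complex $\ca D$ on $I$, let $P[\ca D]$ and $O[\ca D]$
be the limits of $P(J)$ and of $O(J)$ over $J\in\ca D$, and put
\[ Y_{\ca D}=P[\ca D]\times_{O[\ca D]}O(I). \]
This is $O(I)$ for the smallest complex, and $Y(I)$ for the largest.
When $\ca D'=\ca D\sqcup\{S\}$ one has $Y_{\ca D'}=Y_{\ca D}\times_{Y(S)}P(S)$.
So $Y(I)\rightarrow O(I)$ is a composite of pullbacks of the maps in (b).
By (\ref{lem:univ}), the composite $P(I)\rightarrow Y(I)\rightarrow O(I)$
is universally acyclic.

\emph{Finiteness.}
Suppose that $A(r)$, $O(r)$ and the $P(s)$ for $s<r$ are finite.
Then $N(r)$ is finite by the pushouts above,
and $Y(r)$ is a subspace of a finite product of finite spaces.
So (\ref{cor:kt}) provides a finite $P(r)$.
\end{proof}

\begin{corollary}\label{cor:all}
For every reduced operad of spaces $O$ there is an acyclic map of reduced operads
$P\rightarrow O$, where $P$ is weakly equivalent to the nerve of an operad of groupoids.
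\end{corollary}
\begin{proof}
The product of $O$ with the Barratt--Eccles operad is $\Sigma$-free,
and maps to $O$ by a weak equivalence.
Apply (\ref{thm:main}) to this product, with $A(r)$ empty for $r\geq 2$.
The fundamental groupoid functor $\Pi_1$ preserves finite products,
and $P\rightarrow B\Pi_1P$ is a weak equivalence.
\end{proof}

\begin{remark}
The hypothesis on unary operations cannot simply be dropped.
Let $P\rightarrow O$ be any acyclic map of operads.
The identity component of the monoid $P(1)$ has abelian fundamental group,
so it maps by a weak equivalence to that of $O(1)$.
Hence $P$ cannot be aspherical when, for instance,
$O$ is the framed little $k$-discs operad and $k\geq 3$.
\end{remark}

\section{Algebras}\label{sec:algebras}

In this section we regard operads of spaces as $\infty$-operads,
and algebras and limits are homotopy coherent \cite{Lur17}.
For a $\Sigma$-free operad, strict algebras in spaces present
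the same homotopy theory as coherent ones \cite{PS18}.
We write $\ca Q^\tensor\rightarrow\Fin_*$ for the category of operators
of an $\infty$-operad $\ca Q$, which may have many colours.

A space $Z$ is \emph{local} when $\Map(-,Z)$ inverts integral homology isomorphisms.
We recall from \cite{Bou75} that local spaces are reflective,
and that any space with nilpotent components is local.
Local spaces are closed under limits and sums.
By the K\"unneth theorem the reflection $L$ preserves finite products.

Call an $\infty$-category local when its mapping spaces are,
and an $\infty$-operad $\ca Q$ local when $\ca Q^\tensor$ is.
Mapping spaces in limits and in functor categories are limits of mapping spaces.
So local $\infty$-categories are closed under limits,
under full subcategories, and under $\Fun(\ca C,-)$.

\begin{lemma}\label{lem:local}
Let $f:P\rightarrow O$ be a map of operads which is a homology isomorphism in each arity,
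and let $\ca Q$ be a local $\infty$-operad.
Then restriction $\Alg_O(\ca Q)\rightarrow\Alg_P(\ca Q)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $g:\ca C\rightarrow\ca C'$ be a functor of simplicial categories
which is bijective on objects and a homology isomorphism on mapping spaces,
and let $\ca D$ be local.
View all three as Segal categories.
The space of functors $\ca C\rightarrow\ca D$ with given values on objects
is a limit of spaces $\Map(X,Z)$,
where $X$ and $Z$ are finite products of mapping spaces of $\ca C$ and of $\ca D$ respectively.
The same holds for $\ca C'$, and $g$ induces an equivalence on each term.
Applying this to $\ca D$ and to $\Fun(\Delta^1,\ca D)$, we find that
\begin{equation}\label{eq:fun}
\Fun(\ca C',\ca D)\simeq\Fun(\ca C,\ca D).
\end{equation}

Now take $g$ to be $P^\tensor\rightarrow O^\tensor$,
and $\ca D$ to be $\ca Q^\tensor$ and then $\Fin_*$.
Restriction is thus an equivalence on functors to $\ca Q^\tensor$ over $\Fin_*$.
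Since $g$ is an isomorphism on homotopy categories,
a functor preserves inert maps if and only if its restriction does.
\end{proof}

Recall that the tensor product of $\infty$-operads satisfies
\[ \Alg_{P\tensor R}(\ca Q)\simeq\Alg_P(\Alg_R(\ca Q))\simeq\Alg_R(\Alg_P(\ca Q)). \]
Schlank and Yanovski \cite{SY19} prove that if $P$ and $R$ are reduced,
with $d_1$-connected and $d_2$-connected spaces of operations respectively,
then $P\tensor R$ is reduced, with $(d_1+d_2+2)$-connected spaces of operations.

\begin{proposition}\label{prop:tensor}
Let $f:P\rightarrow O$ be a map of reduced operads of connected spaces,
which is a homology isomorphism in each arity.
Let $R$ be a reduced operad of non-empty spaces.
Then $f\tensor R:P\tensor R\rightarrow O\tensor R$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\ca Q$ be local.
By its construction \cite[\S3.2.4]{Lur17},
$\Alg_R(\ca Q)^\tensor$ is a full subcategory of
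\[ \Fin_*\times_{\Fun(R^\tensor,\Fin_*)}\Fun(R^\tensor,\ca Q^\tensor), \]
so it is local.
By (\ref{lem:local}), $f\tensor R$ induces an equivalence on algebras in $\ca Q$.
The theorem just quoted, with $d_1=0$ and $d_2=-1$,
shows that $P\tensor R$ and $O\tensor R$ have simply connected spaces of operations.
So they are themselves local, and the Yoneda lemma applies.
\end{proof}

\section{Higher braid groups}\label{sec:braids}

Let $M_k$ be the operad for $k$-fold monoidal categories.
By \cite{BFSV03} it is a reduced $\Sigma$-free operad of finite posets,
its nerve is weakly equivalent to $E_k$,
and one has $\Ass=M_1\subseteq M_2\subseteq\cdots$.
A braided strict monoidal category is $2$-fold monoidal.
This gives a map under $\Ass$ from $M_2$ to the group operad of braids,
which is a weak equivalence on nerves \cite{FSV13}.
In particular $BM_2$ is aspherical.

\begin{theorem}\label{thm:groups}
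There are connected group operads $\ca G^2\subseteq\ca G^3\subseteq\cdots$,
with groups $G^k_r$, such that:
\begin{enumerate}
\item $\ca G^2$ is the group operad of braids.
\item each $G^k_r$ has a finite classifying space,
and so is finitely presented and torsion free.
\item $B\ca G^k$ is weakly equivalent to an operad $P^k$
which has an acyclic map to $BM_k\simeq E_k$,
and all the maps involved lie under $\Ass$.
\end{enumerate}
In particular $\Conf_r(\R^k)/\Sigma_r$ is a plus construction of $BG^k_r$.
\end{theorem}
\begin{proof}
Put $P^2=BM_2$.
Given the finite aspherical operad $P^k$,
apply (\ref{thm:main}) to $P^k\rightarrow BM_k\subseteq BM_{k+1}$
to obtain a finite aspherical operad $P^{k+1}\supseteq P^k$.
Each $P^k$ contains $\Ass$.
It is $\Sigma$-free and its spaces are connected,
since it has an acyclic map to $BM_k$.

Let $\ca G^k(r)$ be the full subgroupoid of $\Pi_1P^k(r)$ on the vertices $\Ass(r)$.
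These groupoids form a connected group operad, and
\[ P^k\rightarrow B\Pi_1P^k\leftarrow B\ca G^k \]
are weak equivalences.
The maps $\ca G^k\rightarrow\ca G^{k+1}$ are inclusions
because $P^k\subseteq P^{k+1}$ is faithful.
For $k=2$, the map to the group operad of braids is
an equivalence which is bijective on objects, and so is an isomorphism.
Finally $P^k(r)/\Sigma_r$ is a finite classifying space for $G^k_r$,
and its map to $BM_k(r)/\Sigma_r\simeq\Conf_r(\R^k)/\Sigma_r$ is universally acyclic.
\end{proof}

\begin{definition}
We write $\ca B_k$ for the $2$-monad $T_{\ca G^k}$.
We write $G^k_\infty$ for the colimit of the $G^k_r$
along the maps which add an identity strand.
\end{definition}

\begin{corollary}\label{cor:bpq}
There is an acyclic map from $BG^k_\infty$ to the base component
$\Omega^k_0S^k$ of $\Omega^kS^k$.
So the commutator subgroup of $G^k_\infty$ is perfect, and for $n\geq 1$
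\[ \pi_n\bigl((BG^k_\infty)^+\bigr)\cong\pi_{n+k}(S^k). \]
\end{corollary}
\begin{proof}
Adding a strand is substitution into a binary operation of $\Ass$,
so it commutes with the maps of (\ref{thm:groups}).
In the colimit we obtain an acyclic map from $BG^k_\infty$
to the stable unordered configuration space of $\R^k$.
The group completion map from that space to $\Omega^k_0S^k$
is acyclic for $k\geq 2$ \cite{Seg73} \cite{RW13}.
\end{proof}

For $k=1$, $2$ and $\infty$, the next result is the recognition principle
of \cite{May72} and \cite{Fie92}.
An algebra is \emph{grouplike} when its monoid of components is a group.

\begin{theorem}\label{thm:loop}
Let $p$ be a $\ca B_k$-operad of contractible spaces
on which the groups $G^k_r$ act freely.
\begin{enumerate}
\item The homotopy theory of grouplike $p$-algebras is equivalent to
that of pointed $(k-1)$-connected spaces.
Under this equivalence the underlying space of an algebra is given by $\Omega^k$.
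\item The group completion of any $p$-algebra is a $k$-fold loop space.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{lem:contractible}) and (\ref{thm:groups}) we may replace $p$ by $P^k$.
Local spaces under cartesian product form a local $\infty$-operad.
By (\ref{lem:local}), $P^k$-algebras and $E_k$-algebras in local spaces agree,
compatibly with their underlying monoids.
The components of a grouplike algebra of either kind are $H$-spaces,
so its underlying space is local.
Thus (1) follows from the recognition principle for $E_k$
\cite{May72} \cite[\S5.2.6]{Lur17}.

For any $P^k$-algebra $X$, the space $LX$ is a local $P^k$-algebra,
and hence an $E_k$-algebra.
Apply (\ref{eq:fun}) to the map of monoids $X\rightarrow LX$,
with $\ca D$ any $\infty$-groupoid.
Such a $\ca D$ is local, since its non-empty mapping spaces are loop spaces.
So $X$ and $LX$ have the same classifying space,
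and hence the same group completion.
That of $LX$ is a $k$-fold loop space.
\end{proof}

A strict $\ca B_k$-algebra is a braided strict monoidal category
with further natural isomorphisms, indexed by the groups $G^k_r$.
Since $\ca B_k$ preserves functors which are bijective on objects,
every pseudo algebra is equivalent to a strict one \cite{Pow89}.

\begin{corollary}\label{cor:cat}
The nerve of a small $\ca B_k$-algebra group completes to a $k$-fold loop space.
After inverting the morphisms which are weak equivalences on nerves,
the small grouplike $\ca B_k$-algebras form a category equivalent to
the homotopy category of pointed $(k-1)$-connected spaces.
\end{corollary}
\begin{proof}
For a $\Sigma$-free operad of categories, the nerve induces an equivalence
from the homotopy category of its algebras in categories
to that of the algebras of its nerve in spaces \cite{FSV16}.
Apply this to $\ca G^k$, and use (\ref{thm:loop}).
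\end{proof}

The homotopy coherent form of a pseudo $\ca B_k$-algebra is an algebra for $B\ca G^k$.
That of a monoidal pseudo $\ca B_k$-algebra is an $E_1$-algebra among these.
For the second notion, no trace of the perfect subgroups remains.

\begin{theorem}\label{thm:mon}
For $k\geq 2$ there are equivalences of $\infty$-operads
\[ B\ca G^k\tensor E_l\simeq E_{k+l}\quad(l\geq 1), \qquad
B\ca G^k\tensor B\ca G^l\simeq E_{k+l}\quad(l\geq 2). \]
In particular, for every symmetric monoidal $\infty$-category $\ca C$,
\[ \Alg_{E_1}(\Alg_{B\ca G^k}(\ca C))\simeq\Alg_{E_{k+1}}(\ca C). \]
\end{theorem}
\begin{proof}
Apply (\ref{prop:tensor}) to $P^k\rightarrow BM_k$,
and use the additivity theorem $E_k\tensor E_l\simeq E_{k+l}$ \cite[5.1.2.2]{Lur17}.
For the second equivalence, apply (\ref{prop:tensor}) once in each variable.
\end{proof}

\begin{examples}
\begin{enumerate}
\item Let $\ca C$ be the $\infty$-category of weak $n$-categories
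of \cite{GH15}, under cartesian product.
By the delooping theorem of that paper,
its $E_{k+1}$-algebras are the $(k+1)$-tuply monoidal weak $n$-categories.
So these are the homotopy coherent monoidal pseudo $\ca B_k$-algebras,
and the same $2$-monad serves for all $n$.
\item Let $\ca C$ be spectra, or chain complexes.
Its mapping spaces are loop spaces, so (\ref{lem:local}) applies directly.
The $E_k$-algebras in $\ca C$ are exactly the $B\ca G^k$-algebras.
\item Weber's theorem \cite[7.13]{Web05} says that a pullback preserving $2$-monad,
applied dimensionwise to globular categories,
distributes with the $2$-monad $R$ of any basic higher operad.
This applies to $\ca B_k$.
So each such $R$, including those for strict and for weak $\omega$-categories,
has a notion of $k$-braided higher operad for every $k$,
lying between its braided and its symmetric higher operads.
\end{enumerate}
\end{examples}

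\end{document}
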